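# A short proof of the Lyapunov property for projective processes of linear SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Rosati proved that the angular component of a linear hyperviscous SPDE has a Lyapunov functional whenever the noise destabilises high-frequency states. We give a short proof of this theorem. Itô's formula for bounded functions of the dissipation operator yields one exponential estimate at a deterministic time, and uniform integrability does the rest. The argument covers every dissipation exponent $a>1/2$, in place of $a\ge1$. We also give short proofs of their criterion for instability, their lower bound on Lyapunov exponents and their spectral gap.

## 1 Introduction

Fix $d,m\ge1$, an exponent $a>1/2$ and viscosities $\nu^1,\dots,\nu^m>0$. Let $u_t\colon\mathbb T^d\to\mathbb R^m$ solve the Itô equation

$$du=-Au\,dt+u\cdot dW,\qquad (Au)^\alpha=\nu^\alpha(-\Delta)^au^\alpha,\tag{1.1}$$

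where $W$ is a matrix-valued, spatially homogeneous Wiener process. The growth rate

$$\lambda(u_0)=\limsup_{t\to\infty}\frac1t\log\|u_t\|$$

is governed by the angular component $\pi_t=u_t/\|u_t\|$. This process lives on a non-compact sphere, and without noise it can rest at arbitrarily high frequencies. Hairer and Rosati [HR] identified a property of the noise which prevents this, called high-frequency stochastic instability. Under it they constructed a Lyapunov functional for $\pi_t$ from the *energy median*, the frequency that splits the energy of $\pi_t$ in half.

Their estimates hold between suitable stopping times. They therefore replace the median by a piecewise constant "skeleton", updated after three successive stopping times. They prove a contraction for an auxiliary functional of the skeleton, using regularity estimates on stochastic convolutions, and then return to deterministic times. We need none of these steps, for two reasons.

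First, view the energy of $\pi_t$ as a probability measure $\mu_t$ on the spectrum of $A$. Dissipation moves $\int g\,d\mu_t$ at a speed given by the *covariance* of $g$ with the eigenvalue. The quadratic variation due to the noise is controlled by the *variance* of $g$. If $g$ is a ramp of width $h$, the covariance is at least $h$ times the variance, wherever the energy sits. This leads to our main estimate: if a fifth of the energy starts at eigenvalues at most $\ell$, then for small fixed $t>0$

$$\sup_{h>0}\,\mathbb E\exp\big(c\,h\,\mu_t(\ell+h,\infty)\big)\le C(t).\tag{1.2}$$

Second, (1.2) bounds every exponential moment of the upward motion of the median. It is then enough to know that the median descends *in probability*, which follows from instability and a second use of (1.2).

The proof of the main result, Theorem 2.2, occupies Sections 3 and 4. Sections 5–7 recover the other results stated in [HR, Section 2.3]. Besides standard stochastic analysis, the only outside result we use is Harris' theorem, in Section 7.

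We close with a discussion of earlier work. The median, the functional, the notion of instability and the division of roles between noise and dissipation all come from [HR]. So does the plan of applying Harris' theorem near a constant function. The median method was extended to equations driven by the Navier–Stokes flow in [HPRY], and underlies the uniqueness results [LLL, PR]. A different approach, special to transport noise, applies Itô's formula to the logarithm of a low-mode projection [CC, St]. The computations in Lemma 3.3 and Section 5 are of that type. The covariance identity is familiar in population genetics as Price's equation [Pr], and is related to the Dirichlet quotient method for backward uniqueness [BN]. In Section 7 we use coupling by change of measure (see [Wa]) and a barrier modelled on the proof of the strong maximum principle.

### Notations

The torus is $\mathbb R^d/(2\pi\mathbb Z)^d$ with normalised Lebesgue measure. We write $\|\cdot\|$ for the norm of $L^2(\mathbb T^d;\mathbb R^m)$, $S$ for its unit sphere, and $\|v\|_{H^s}^2=\sum_k(1+|k|)^{2s}|\hat v(k)|^2$. We set

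$$L_\alpha=(\nu^\alpha)^{-1/(2a)}L,\qquad \bar\kappa=\max_\alpha(\nu^\alpha)^{-1/(2a)},\qquad B(R)=\{k\in\mathbb Z^d:|k|\le R\}.$$

Constants $c,C>0$ may change from line to line and never depend on the initial condition.

## 2 Preliminaries and main results

### 2.1 The equation and the Lyapunov exponent

Write $W=\sum_j\sigma_jB^j$, with independent real Brownian motions $B^j$ and matrix-valued functions $\sigma_j$, so that $u\cdot dW=\sum_j\sigma_ju\,dB^j$. Homogeneity means that

$$\sum_j\sigma_j(x)^\alpha_\beta\,\sigma_j(y)^{\alpha'}_{\beta'}=\sum_{k\in\mathbb Z^d}\Gamma^{\alpha,\alpha'}_{\beta,\beta',k}\,e^{ik\cdot(x-y)}.$$

As in [HR], we assume throughout that $|\Gamma_k|\le C(1+|k|)^{-2\gamma_0}$ for some $\gamma_0>d/2+1$. In Fourier variables,

$$\sum_j\big|\widehat{(\sigma_jv)^\alpha}(k)\big|^2=\sum_{l,\beta,\beta'}\Gamma^{\alpha,\alpha}_{\beta,\beta',l}\,\hat v^\beta(k-l)\,\overline{\hat v^{\beta'}(k-l)}.\tag{2.1}$$

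Since $1+|k|\le(1+|l|)(1+|k-l|)$, it follows that

$$\sum_j\|\sigma_jv\|_{H^s}^2\le K_s\|v\|_{H^s}^2,\qquad 0\le s<\gamma_0-d/2.\tag{2.2}$$

We fix $K=\max(K_0,1)$ and $\delta=1/(60K)$.

By the standard theory [LR, Chapter 4], (1.1) has a unique solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^a)$. It is a strong Markov process, and Itô's formula for the squared norm applies. As long as $u\neq0$, this gives

$$d\log\|u\|=\Phi(\pi)\,dt+\sum_j\langle\pi,\sigma_j\pi\rangle\,dB^j,\tag{2.3}$$

$$\Phi(\pi)=-\langle\pi,A\pi\rangle+\sum_j\Big(\tfrac12\|\sigma_j\pi\|^2-\langle\pi,\sigma_j\pi\rangle^2\Big).$$

The last sum is bounded by $K/2$ in absolute value, and the martingale in (2.3) has quadratic variation at most $Kt$.

### 2.2 The spectral measure and the energy median

For $\pi\in S$, let $\mu$ be the probability measure on $[0,\infty)$ that gives mass $|\hat\pi^\alpha(k)|^2$ to the eigenvalue $\nu^\alpha|k|^{2a}$. Let $\Pi_L$ be the projection onto the modes $|k|\le L_\alpha$, and put

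$$f(L)=\|\Pi_L\pi\|^2=\mu[0,L^{2a}].$$

When $\pi=\pi_t$ we write $\mu_t$ and $f_t$. The median and the functional of [HR] are

$$M(\pi)=\min\{L\in\mathbb N: L\ge1,\ f(L)\ge\tfrac12\},\qquad \mathfrak G(\pi)=\exp\big(\kappa_0M(\pi)+\|\pi\|^2_{M(\pi)+k_0}\big),$$

where

$$\|\pi\|_L^2=\sum_\alpha\sum_{|k|>L_\alpha}(1+|k|-L_\alpha)\,|\hat\pi^\alpha(k)|^2.$$

We fix any $\kappa_0\ge\bar\kappa$ and any integer $k_0\ge0$. Since $\|\pi\|_{H^{1/2}}^2\le1+\bar\kappa L+\|\pi\|_L^2$ for every $L$, we have

$$\exp\big(\|\pi\|^2_{H^{1/2}}\big)\le C\,\mathfrak G(\pi).\tag{2.4}$$

### 2.3 Main results

#### 2.3.1 The Lyapunov functional

**Definition 2.1.** Let $\varsigma_L=\inf\{t\ge0: f_t(L)<\frac{17}{16}f_t(L-2)\}$. The noise induces *high-frequency stochastic instability* if, for every $s>0$,

$$\sup\big\{\mathbb P(\varsigma_L>s):\pi_0\in S,\ f_0(L)\ge\tfrac15\big\}\to0\qquad\text{as the integer }L\to\infty.$$

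This is the definition of [HR] in our notation. Their condition $\|(1-\Pi_L)u_0\|\le2\|\Pi_Lu_0\|$ reads $f_0(L)\ge1/5$. Their dilution condition $\|(\Pi_L-\Pi_{L-2})u_t\|<\frac14\|\Pi_{L-2}u_t\|$ is the inequality defining $\varsigma_L$. They exclude initial data that are already diluted, but for those $\varsigma_L=0$.

**Theorem 2.2.** *Let $a>1/2$.*

1. *If $u_0\ne0$, then almost surely $u_t\neq0$ for all $t\ge0$, and $(\pi_t)$ is a Markov process on $S$.*
2. *Suppose that the noise induces high-frequency stochastic instability. For every $\mathfrak c\in(0,1)$ and $t_\star>0$ there is $J<\infty$ such that, for all $\pi_0\in S$ and $t\ge0$,*

$$\mathbb E\big[\mathfrak G(\pi_{t+t_\star})\,\big|\,\mathcal F_t\big]\le\mathfrak c\,e^{\kappa_0M(\pi_t)}+J\le\mathfrak c\,\mathfrak G(\pi_t)+J.$$

**Remark 2.3.** In [HR] this is proved for $a\ge1$, with $\kappa_0,k_0,t_\star$ chosen in terms of $\mathfrak c$ and without the middle term. That term shows that the theorem also holds if the sum defining $\|\pi\|_L$ is restricted to $|k|>L_\alpha+1$, a variant which appears in [HR]. Our proof uses (2.2) only for $s=0$.

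The following condition from [HR] is sufficient for instability. Call $\Gamma$ *diagonal* if $\Gamma^{\alpha,\alpha'}_{\beta,\beta',k}=\Gamma^\alpha_{\beta,k}\mathbf 1_{\alpha=\alpha'}\mathbf 1_{\beta=\beta'}$ with $\Gamma^\alpha_{\beta,k}\ge0$.

**Assumption 2.4.** $\Gamma$ is diagonal. For each $\beta$ there are an $\alpha$ with $\nu^\alpha\le\nu^\beta$ and a finite set $\mathcal A\subset\{l:\Gamma^\alpha_{\beta,l}>0\}$ such that $B(R+3\bar\kappa)\subset\mathcal A+B(R)$ for all large real $R$.

**Proposition 2.5.** *Assumption 2.4 implies high-frequency stochastic instability.*

**Corollary 2.6.** *Under high-frequency stochastic instability, for $0<\gamma<a+1/2$ and $t\ge2\delta$,*

$$\mathbb E\|\pi_t\|_{H^\gamma}^2\le C_\gamma\big(1+4^{-t/\delta}e^{\kappa_0M(\pi_0)}\big).\tag{2.5}$$

*Moreover, there is a constant $\lambda_\star>-\infty$ such that $\lambda(u_0)\ge\lambda_\star$ almost surely, for every $u_0\ne0$.*

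#### 2.3.2 Uniqueness of invariant measures

Let $[\pi]=\{\pm\pi\}$, let $\mathcal P_t$ be the transition kernel of $[\pi_t]$, and write $\|\cdot\|_{\rm TV}$ for half the total mass of a signed measure.

**Assumption 2.7.** We have $a>d/2$, $\Gamma$ is diagonal, and $\Gamma^\alpha_{\beta,k}\ge c(1+|k|)^{-2\gamma_0}$ for all $\alpha,\beta,k$.

This implies Assumption 2.4, with $\alpha=\beta$ and $\mathcal A=B(3\bar\kappa+\sqrt d)$.

**Theorem 2.8.** *Under Assumption 2.7, $[\pi_t]$ has a unique invariant probability measure $\varpi$, and*

$$\|\mathcal P_t([\pi_0],\cdot)-\varpi\|_{\rm TV}\le Ce^{-ct}e^{\kappa_0M(\pi_0)}\le Ce^{-ct}\,\mathfrak G(\pi_0).$$

*For every $u_0\ne0$, almost surely $t^{-1}\log\|u_t\|\to\lambda:=\int\Phi\,d\varpi\in\mathbb R$. The number $\lambda$ depends continuously on $a\in(d/2,\infty)$.*

## 3 Dissipation estimates

This section makes no non-degeneracy assumption. Until Lemma 3.3 we work on $[0,T_0)$, where $T_0=\inf\{t:u_t=0\}$, and set all stochastic integrands to zero after $T_0$.

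### 3.1 The covariance identity

**Lemma 3.1.** *Let $G$ be a symmetric operator that commutes with $A$ and satisfies $0\le G\le1$. Put $q=\langle\pi,G\pi\rangle$, $w=(G-q)\pi$ and $D=\langle w,A\pi\rangle$. Then*

$$dq=(-2D+b)\,dt+dN,\qquad dN=2\sum_j\langle w,\sigma_j\pi\rangle\,dB^j,$$

*where*

$$|b|\le3K,\qquad \Big|b-\sum_j\langle\sigma_j\pi,G\sigma_j\pi\rangle\Big|\le5K\sqrt q,\qquad \frac{d\langle N\rangle}{dt}\le4K\|w\|^2\le4Kq(1-q).$$

*If $G=g(A)$, then $\|w\|^2=\frac12\iint(g(\zeta)-g(\zeta'))^2\,\mu(d\zeta)\mu(d\zeta')$ and*

$$D=\frac12\iint\big(g(\zeta)-g(\zeta')\big)(\zeta-\zeta')\,\mu(d\zeta)\mu(d\zeta').\tag{3.1}$$

*Proof.* Itô's formula for the quotient $\|G^{1/2}u\|^2/\|u\|^2$ gives the equation, with

$$b=\sum_j\langle\sigma_j\pi,(G-q)\sigma_j\pi\rangle-4\sum_j\langle\pi,\sigma_j\pi\rangle\langle w,\sigma_j\pi\rangle.$$

The bounds follow from $\sum_j\|\sigma_j\pi\|^2\le K$ and $\|w\|^2=\langle\pi,G^2\pi\rangle-q^2\le q(1-q)\le1/4$. If $G=g(A)$, then $\|w\|^2$ is the variance of $g(\zeta)$ under $\mu$, and $D$ is the covariance of $g(\zeta)$ and $\zeta$. ∎

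For $G=\Pi_L$ the function $g$ is non-increasing, so $D\le0$. Hence $f_r(L)\ge f_0(L)-\frac1{20}+N_r$ for $r\le\delta$, with $\langle N\rangle_r\le Kr$. Doob's inequality gives

$$\mathbb P\Big(\inf_{r\le s}f_r(L)\le f_0(L)-\tfrac1{10}\Big)\le400Ks,\qquad s\le\delta.\tag{3.2}$$

Using a ramp in place of a sharp cut-off makes the error exponentially small.

**Lemma 3.2.** *Suppose that $\mu_0[0,\ell]\ge1/5$. For $h>0$ let $\tau=\inf\{t<T_0:\mu_t[0,\ell+h]\le1/10\}$, with $\inf\emptyset=\infty$. Then*

$$\mathbb P(\tau\le\delta)\le e^{-h/(20K)}.$$

*Proof.* Take $g(\zeta)=\min\{1,(\zeta-\ell)_+/h\}$, so that $q_0\le4/5$. Since $g$ is non-decreasing and $h^{-1}$-Lipschitz, (3.1) gives $D\ge h\|w\|^2$. Therefore, for $t\le\delta$,

$$q_t\le\frac45+\frac1{20}+N_t-\frac h{2K}\langle N\rangle_t.$$

On $\{\tau\le\delta\}$ we have $q_\tau\ge9/10$. The supermartingale $\exp\big(\frac hKN-\frac{h^2}{2K^2}\langle N\rangle\big)$, which starts at $1$, must then reach $e^{h/(20K)}$. The maximal inequality concludes the proof. ∎

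### 3.2 Basic properties of the angular component

**Lemma 3.3.** *If $u_0\neq0$, then $T_0=\infty$ almost surely.*

*Proof.* Choose $\ell$ with $\mu_0[0,\ell]\ge1/5$, let $\tau$ be as above, and set $y=\|\mathbf 1_{[0,\ell+h]}(A)u\|^2$. Before $\tau\wedge T_0$ we have $0<\|u\|^2\le10y$. Itô's formula then gives

$$d\log y\ge-\big(2(\ell+h)+20K\big)\,dt+dN',\qquad d\langle N'\rangle\le40K\,dt.$$

So $y$ is almost surely bounded away from zero on $[0,\delta\wedge\tau\wedge T_0)$. By continuity, the event $\{T_0\le\delta<\tau\}$ is null. Thus $\mathbb P(T_0\le\delta)\le e^{-h/(20K)}$ for every $h$, and $T_0>\delta$ almost surely. Since $\delta$ does not depend on $u_0$, the Markov property gives the claim. ∎

By linearity, the law of $(\pi_t)$ depends on $u_0$ only through $\pi_0$. Hence $\pi$ inherits the strong Markov property from $u$. This proves the first part of Theorem 2.2.

### 3.3 The main estimate

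**Proposition 3.4.** *Suppose that $\mu_0[0,\ell]\ge1/5$. For all $t\in(0,\delta]$ and $h>0$,*

$$\mathbb E\exp\Big(\frac h{40K}\,\mu_t(\ell+h,\infty)\Big)\le C(t):=1+\exp\Big(\frac32+\frac1{2Kt}\Big).$$

*Proof.* We prove the bound with $2h$ in place of $h$. Put $q_s=\mu_s(\ell+2h,\infty)$ and $\theta=h/(20K)$, and let $\tau$ be as in Lemma 3.2. Since $q\le1$, that lemma gives $\mathbb E[e^{\theta q_t};\tau\le t]\le1$.

Before $\tau$, (3.1) with $g=\mathbf 1_{(\ell+2h,\infty)}$ yields

$$D\ge h\,q\,\mu[0,\ell+h]\ge hq/10.\tag{3.3}$$

Let $\theta_s=\theta e^{-h(t-s)/10}$ for $s\le t$. Then $\frac12\theta_s^2\,d\langle N\rangle\le2K\theta\,\theta_sq\,ds=\frac h{10}\theta_sq\,ds$. Hence, before $\tau$,

$$d(\theta_sq_s)\le\Big(3K\theta_s-\frac h{10}\theta_sq_s\Big)ds+\theta_s\,dN\le3K\theta_s\,ds+\theta_s\,dN-\frac12\theta_s^2\,d\langle N\rangle.$$

The last two terms exponentiate to a supermartingale, so

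$$\mathbb E[e^{\theta q_t};\tau>t]\le\exp\Big(\theta_0+3K\int_0^t\theta_s\,ds\Big).$$

Finally, $\theta_0\le1/(2Kt)$ and $3K\int_0^t\theta_s\,ds\le3/2$. ∎

## 4 Proof of the main result

The theorem follows from two statements. The first limits how far the energy can rise, and the second says that it tends to fall. In both, $L$ is an integer and $t\in(0,\delta]$.

**Lemma 4.1.** *There is a non-increasing function $H\colon(0,\delta]\to(0,\infty)$ such that, whenever $M(\pi_0)\le L$,*

$$\mathbb E\big[\mathfrak G(\pi_t)^2\big]^{1/2}\le H(t)\,e^{\kappa_0L}.$$

**Lemma 4.2.** *Under high-frequency stochastic instability, for every integer $n\ge1$,*

$$\sup_{M(\pi_0)\le L}\mathbb P\big(M(\pi_t)>L-n\big)\to0\qquad\text{as }L\to\infty.$$

*Proof of Theorem 2.2, part 2.* By the Markov property we may take $t=0$. Suppose first that $t_\star\le\delta$. Let $L=M(\pi_0)>n$ and $\mathcal B=\{M(\pi_{t_\star/2})>L-n\}$. On $\mathcal B^c$, apply Lemma 4.1 from time $t_\star/2$. On $\mathcal B$, use Cauchy–Schwarz and Lemma 4.1 from time $0$. This gives

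$$\mathbb E\,\mathfrak G(\pi_{t_\star})\le H(t_\star/2)\big(e^{-\kappa_0n}+\mathbb P(\mathcal B)^{1/2}\big)e^{\kappa_0L}.$$

Choose $n$ large, and then $L_0>n$ by Lemma 4.2, so that the prefactor is at most $\mathfrak c$ for $L\ge L_0$. For $L<L_0$, Lemma 4.1 bounds the left side by $J=H(t_\star)e^{\kappa_0L_0}$.

If $t_\star>\delta$, divide $[0,t_\star]$ into equal steps of length at most $\delta$ and iterate, using $e^{\kappa_0M}\le\mathfrak G$. This only replaces $J$ by $J/(1-\mathfrak c)$. ∎

### 4.1 Exponential moments

*Proof of Lemma 4.1.* Define

$$F_L=\int_L^\infty(1-f(y))\,dy=\int\big(\zeta^{1/(2a)}-L\big)_+\,\mu(d\zeta).$$

With $M=M(\pi)$, we have $\|\pi\|^2_{M+k_0}\le\|\pi\|_M^2\le1+\kappa_0F_M$.

If $M\le L$, then $M+F_M\le L+F_L$. If $M>L$, then $F_M\le F_L$. In that case also $1-f>1/2$ on $[L,M-1]$, so $M\le L+1+2F_L$. In both cases

$$\log\mathfrak G(\pi)\le1+\kappa_0(L+1)+3\kappa_0F_L.$$

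It remains to bound $\mathbb E\,e^{6\kappa_0F_L(\pi_t)}$ uniformly in $L$. Since $(L+y)^{2a}\ge L^{2a}+y^{2a}$, Proposition 3.4 with $\ell=L^{2a}$ and $h=y^{2a}$ shows that

$$X_y=\frac{y^{2a}}{40K}\big(1-f_t(L+y)\big)\qquad\text{satisfies}\qquad\mathbb E\,e^{X_y}\le C(t).$$

As $2a>1$, we can choose $y_0$ so that $\omega(dy)=240K\kappa_0\,y^{-2a}\,dy$ is a probability measure on $[y_0,\infty)$. Then

$$6\kappa_0F_L(\pi_t)\le6\kappa_0y_0+\int X_y\,\omega(dy).$$

By Jensen's inequality, $\mathbb E\,e^{6\kappa_0F_L(\pi_t)}\le e^{6\kappa_0y_0}C(t)$. ∎

### 4.2 Descent of the median

*Proof of Lemma 4.2.* By the Markov property at the multiples of $t/n$, it suffices to treat $n=1$. Fix $s\in(0,t/2]$, write $\varsigma=\varsigma_L$, and let

$$\mathcal E=\{\varsigma\le s,\ f_\varsigma(L)\ge2/5\}.$$

Since $f_0(L)\ge1/2$, Definition 2.1 and (3.2) give $\mathbb P(\mathcal E^c)\le400Ks+o(1)$ as $L\to\infty$, uniformly in $\pi_0$.

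On $\mathcal E$ we have $f_\varsigma(L-2)\ge\frac{16}{17}\cdot\frac25>\frac15$. Apply Proposition 3.4 from time $\varsigma$, for the duration $t-\varsigma\in[t/2,t]$, with

$$\ell=(L-2)^{2a},\qquad h=(L-1)^{2a}-(L-2)^{2a}.$$

By Markov's inequality, on $\mathcal E$,

$$\mathbb P\big(f_t(L-1)<\tfrac12\,\big|\,\mathcal F_\varsigma\big)\le C(t/2)\,e^{-h/(80K)}.$$

Since $2a>1$, we have $h\to\infty$ as $L\to\infty$. Let $L\to\infty$ and then $s\to0$. ∎

The proof of Theorem 2.2 is now complete.

## 5 High-frequency stochastic instability

The noise feeds energy into the modes below level $L-3$, and dissipation amplifies their share. A logarithm captures both effects at once.

*Proof of Proposition 2.5.* Let $L$ be large and let $|k'|\le L_\beta$. Since $L_\beta\le(L-3)_\beta+3\bar\kappa$, Assumption 2.4 lets us write $k'=k-l$ with $l\in\mathcal A$ and $|k|\le(L-3)_\beta\le(L-3)_\alpha$. By (2.1) there is $c_0>0$, independent of $L$, such that

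$$\sum_j\|\Pi_{L-3}\sigma_j\pi\|^2\ge c_0f(L).$$

Suppose that $f_0(L)\ge1/5$, and put

$$\tau=\inf\{t:f_t(L)\le\tfrac1{10}\},\qquad q=f(L-3),\qquad \Delta=(L-2)^{2a}-(L-3)^{2a}.$$

Before $\tau\wedge\varsigma_L$ we have $1-f(L-2)\ge f(L)/17\ge1/170$. So (3.1) with $G=\Pi_{L-3}$ gives $-D\ge\Delta q/170$. By Lemma 3.1 and Young's inequality, for large $L$ the drift of $q$ is at least

$$\frac{\Delta q}{85}+\frac{c_0}{10}-5K\sqrt q\ \ge\ c_1(1+\Delta q),\qquad c_1=\min\Big\{\frac{c_0}{20},\frac1{170}\Big\}.$$

Let $R=4K/c_1\ge2$. Since $d\langle N\rangle\le4Kq\,dt$, the drift of $\log(R+\Delta q)$ is at least

$$\frac{c_1\Delta(1+\Delta q)}{R+\Delta q}-\frac{2K\Delta^2q}{(R+\Delta q)^2}\ge c_1\Delta\,\frac{1+\Delta q/2}{R+\Delta q}\ge\frac{c_1\Delta}R.$$

Optional stopping gives

$$\mathbb E[\tau\wedge\varsigma_L]\le\frac R{c_1\Delta}\log\Big(1+\frac\Delta R\Big),$$

which tends to $0$ as $L\to\infty$. For $s'\le s\wedge\delta$, (3.2) now yields

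$$\mathbb P(\varsigma_L>s)\le400Ks'+\mathbb E[\tau\wedge\varsigma_L]/s'.$$

Let $L\to\infty$ and then $s'\to0$. ∎

## 6 High-frequency regularity

*Proof of Corollary 2.6.* Iterate Theorem 2.2 with $t_\star=\delta/2$ and $\mathfrak c=1/2$, and use Lemma 4.1 on a final step of length in $[\delta/2,\delta]$. This gives

$$\mathbb E\,\mathfrak G(\pi_s)\le C\big(1+4^{-s/\delta}e^{\kappa_0M(\pi_0)}\big),\qquad s\ge\delta/2.\tag{6.1}$$

Fix $t\ge2\delta$ and $h\ge1$. Let $G=\mathbf 1_{(3h,\infty)}(A)$, so that $q=\mu(3h,\infty)$. On $\mathcal E=\{M(\pi_{t-\delta})^{2a}\le h\}$, let $\tau$ be the stopping time of Lemma 3.2 with $\ell=h$, started at time $t-\delta$. Then

$$\mathbb P(\mathcal E^c)+\mathbb P(\mathcal E,\ \tau\le t)\le e^{-\kappa_0h^{1/(2a)}}\,\mathbb E\,\mathfrak G(\pi_{t-\delta})+e^{-h/(20K)}.$$

By (2.2) with $s=1/2$, we have $\sum_j\|G\sigma_j\pi\|^2\le Ch^{-1/(2a)}\|\pi\|^2_{H^{1/2}}$. By Lemma 3.1 and (3.3), the drift of $q$ before $\tau$ is therefore at most

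$$-\frac{hq}5+5K\sqrt q+Ch^{-1/(2a)}\|\pi\|^2_{H^{1/2}}\le-\frac{hq}{10}+Ch^{-1/(2a)}\mathfrak G(\pi).$$

Here we used Young's inequality, $h^{-1}\le h^{-1/(2a)}$ and (2.4). Integrating over $[t-\delta,t]$ with the factor $e^{hs/10}$, and adding the exceptional events, we obtain

$$\mathbb E\,\mu_t(3h,\infty)\le Ch^{-1-1/(2a)}\sup_{s\in[t-\delta,t]}\mathbb E\,\mathfrak G(\pi_s).$$

Integrating against $h^{\gamma/a-1}\,dh$ on $[1,\infty)$ and using (6.1) proves (2.5).

By (2.3), $\lambda(u_0)\le K/2$ almost surely. By (2.3), Fatou's lemma and (2.5) with $\gamma=a$, also $\mathbb E\lambda(u_0)\ge\lambda_\star$ for a constant $\lambda_\star$ independent of $u_0$. The Markov property then gives $\mathbb E[\lambda(u_0)\mid\mathcal F_n]\ge\lambda_\star$ for every $n$. Martingale convergence yields $\lambda(u_0)\ge\lambda_\star$ almost surely. ∎

## 7 Uniqueness of the invariant measure

We work under Assumption 2.7 and use the following discrete-time form of Harris' theorem (see [HM] and [HMS, Theorem 1.5]).

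**Theorem 7.1 (Harris).** *Let $\mathcal P$ be a Markov kernel on a Polish space. Let $V\ge1$ be finite and measurable, with $\mathcal PV\le\mathfrak cV+J$ for some $\mathfrak c<1$. Suppose that, for every $R$,*

$$\sup_{V(x),V(y)\le R}\|\mathcal P(x,\cdot)-\mathcal P(y,\cdot)\|_{\rm TV}<1.$$

*Then $\mathcal P$ has a unique invariant probability measure $\varpi$, and $\|\mathcal P^n(x,\cdot)-\varpi\|_{\rm TV}\le Ce^{-cn}V(x)$.*

Let $e$ be the constant function $(1,0,\dots,0)$, and put $p=\langle e,\pi\rangle^2$. We show that the process reaches a neighbourhood of $[e]$, and that it can be coupled there.

**Lemma 7.2.** *For every $L\ge1$ and $\varepsilon\in(0,1/2]$, we have $\inf_{M(\pi_0)\le L}\mathbb P(p_2>1-\varepsilon)>0$.*

*Proof. Step 1: leaving $p=0$.* Take $u_0=\pi_0$. The process $\langle e,u_t\rangle$ is a martingale, and $\mathbb Eu_s=e^{-sA}u_0$. By (2.1) at $k=0$ and Jensen's inequality,

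$$\mathbb E\langle e,u_1\rangle^2\ge c\int_0^1\mathbb E\|u_s\|^2_{H^{-\gamma_0}}\,ds\ge c\int_0^1\|e^{-sA}u_0\|^2_{H^{-\gamma_0}}\,ds\ge c_L>0.$$

Itô's formula gives $\mathbb E\|u_1\|^4\le e^{6K}$. By Cauchy–Schwarz, $\mathbb Ep_1\ge2\eta$ for some $\eta=\eta(L)>0$, and hence $\mathbb P(p_1\ge\eta)\ge\eta$. By the Markov property, it remains to bound $\mathbb P(p_1>1-\varepsilon)$ from below uniformly over $p_0\ge\eta$.

*Step 2: a moving barrier.* Apply Lemma 3.1 with $G$ the orthogonal projection onto $e$. Then $q=p$ and $D=-p\langle\pi,A\pi\rangle$. Moreover $d\langle N\rangle=Q(\pi)\,dt$, where

$$Q(\pi)=4\sum_{\alpha,\beta,l}\Gamma^\alpha_{\beta,l}\big|\widehat{w^\alpha\pi^\beta}(l)\big|^2,\qquad w=\langle e,\pi\rangle e-p\pi.$$

The function $Q$ is continuous on $S$, and the set

$$\mathcal K=\{\pi\in S:\eta\langle\pi,A\pi\rangle\le4K,\ \ \eta/2\le p\le1-\varepsilon/2\}$$

is compact. Its elements are continuous functions, since $a>d/2$. If $Q$ vanished at some $\pi\in\mathcal K$, then $\pi$ could take only the values $0$ and $e/\langle e,\pi\rangle$. It would be constant, forcing $p=1$. Hence $Q\ge c_2>0$ on $\mathcal K$.

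Let $\theta_t$ be affine with $\theta_0=\eta/2$ and $\theta_1=1-\varepsilon$, and put $y_t=(p_t-\theta_t)_+$. The drift of $y^3$ is at least

$$3y^2\big(\eta\langle\pi,A\pi\rangle-4K\big)+3yQ(\pi).$$

When $y>0$, one of three cases occurs.

- If $\eta\langle\pi,A\pi\rangle\ge4K$, the drift is non-negative.
- If $p>1-\varepsilon/2$, then $y\ge\varepsilon/2$ and the drift is at least $-24K\varepsilon^{-1}y^3$.
- If $\pi\in\mathcal K$, the drift is at least $3c_2y-12Ky^2\ge-12K^2c_2^{-1}y^3$.

Thus $e^{Ct}y_t^3$ is a submartingale for some $C$, and $\mathbb P(p_1>1-\varepsilon)\ge\mathbb Ey_1^3\ge e^{-C}(\eta/2)^3$. ∎

**Lemma 7.3.** *There are $T\in(0,1]$ and $\varepsilon\in(0,1/2]$ such that $\|\mathcal P_T([\pi],\cdot)-\mathcal P_T([e],\cdot)\|_{\rm TV}\le1/4$ whenever $\langle e,\pi\rangle^2>1-\varepsilon$.*

*Proof.* Choose the sign of $\pi$ so that $\|\pi-e\|^2\le2\varepsilon$. Let $u$ and $\rho$ solve (1.1) with the same noise, starting from $e$ and $\pi-e$ respectively.

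*Step 1: smoothing.* Let $0\le s<\gamma_0-d/2$, $s\le\gamma<s+a$ and $t\le1$. By (2.2), equation (1.1) is well posed in $H^s$. The mild formulation and Itô's isometry give, for any solution $z$,

$$\mathbb E\|z_t-e^{-tA}z_0\|^2_{H^\gamma}\le C\int_0^t(t-r)^{-(\gamma-s)/a}\,\mathbb E\|z_r\|_{H^s}^2\,dr\le Ct^{1-(\gamma-s)/a}\|z_0\|^2_{H^s}.$$

Since $a>d/2$, we may take $\gamma=\gamma_0$ for a suitable $s$. We apply this once to $u$, and finitely many times with increasing exponents to $\rho$. The result is

$$\xi:=\sup_{t\le T}\mathbb E\|u_t-e\|^2_{H^{\gamma_0}}\xrightarrow[T\to0]{}0,\qquad \xi':=\sup_{T/2\le t\le T}\mathbb E\|\rho_t\|^2_{H^{\gamma_0}}\le C_T\,\varepsilon.$$

*Step 2: coupling.* Since $H^{\gamma_0}$ is an algebra, there is $r>0$ such that $\|1/\psi\|_{H^{\gamma_0}}\le C$ whenever $\|\psi-1\|_{H^{\gamma_0}}\le2r$. Call $t\in[T/2,T]$ *good* if $\|u_t-e\|_{H^{\gamma_0}}\le r$ and $\|\rho_t\|_{H^{\gamma_0}}\le r$.

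Let $\phi$ start at $1$ and decrease at rate $4/T$ during good times until it reaches $0$, remaining constant otherwise. If $\phi_T>0$, more than half of $[T/2,T]$ is not good. By Markov's inequality,

$$\mathbb P(\phi_T>0)\le2r^{-2}(\xi+\xi').$$

The process $v=u+\phi\rho$ starts at $\pi$, and $v_T=u_T$ when $\phi_T=0$. It solves

$$dv=-Av\,dt+v\cdot(dW+h\,dt),\qquad h^\alpha_\beta=\mathbf 1_{\beta=1}\,\dot\phi\,\rho^\alpha/v^1,$$

where $h=0$ when $\dot\phi=0$. By Assumption 2.7, the Cameron–Martin space of $W_1$ is $H^{\gamma_0}$, with an equivalent norm. So $h=\sum_jh^j\sigma_j$ with

$$\sum_j|h^j|^2\le C\|h\|_{H^{\gamma_0}}^2\le C\dot\phi^2\|\rho\|^2_{H^{\gamma_0}},$$

and this is bounded. By Girsanov's theorem and Pinsker's inequality, the law of $v_T$ is within $C(\xi'/T)^{1/2}$ in total variation of the law at time $T$ of the solution started at $\pi$.

The distance in the statement is thus at most $2r^{-2}(\xi+\xi')+C(\xi'/T)^{1/2}$. Choose $T$ small and then $\varepsilon$ small. ∎

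*Proof of Theorem 2.8.* Let $V=e^{\kappa_0M}$ and $\mathcal P=\mathcal P_{2+T}$. The drift condition follows from Proposition 2.5 and Theorem 2.2. By Lemmas 7.2 and 7.3, for each $L$ there is $c>0$ with the following property. If $M(\pi)\le L$, then $\mathcal P([\pi],\cdot)$ dominates $c$ times a probability measure lying within $1/4$ of $\mathcal P_T([e],\cdot)$. Any two such kernels are therefore at distance at most $1-c/2$, and Theorem 7.1 applies.

Each $\varpi\mathcal P_t$ is invariant for $\mathcal P$, and hence equals $\varpi$. Since Markov kernels contract total variation, the exponential bound extends to all times.

Letting $t\to\infty$ in (2.5) gives

$$\int\|\pi\|^2_{H^\gamma}\,d\varpi\le C_\gamma,\qquad\gamma<a+1/2.\tag{7.1}$$

In particular $\Phi\in L^1(\varpi)$. By Birkhoff's theorem, $t^{-1}\int_0^t\Phi(\pi_s)\,ds\to\lambda$ almost surely for the stationary process. This event is shift invariant, so convergence in total variation gives it probability one from every initial condition. By (2.3), $t^{-1}\log\|u_t\|\to\lambda$.

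Finally, let $a_n\to a>d/2$, with invariant measures $\varpi_n$. The constants in Sections 3–6 are locally uniform in $a$. So (7.1) holds with $\gamma=a+1/4$, uniformly for large $n$, and $(\varpi_n)$ is tight.

The mild formulation and Gronwall's lemma show that $u_t$ is continuous in probability in $(a,u_0)$. By Lemma 3.3, so is $[\pi_t]$. Every limit point of $(\varpi_n)$ is therefore invariant for the exponent $a$, whence $\varpi_n\to\varpi$ weakly.

Truncating $\langle\pi,A\pi\rangle$ to the modes $|k|\le R$ turns $\Phi$ into a bounded function, jointly continuous in the exponent and in $\pi$. By (7.1), the error in the mean is $O(R^{-1/4})$, uniformly for large $n$. Hence $\lambda(a_n)\to\lambda(a)$. ∎
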